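\documentclass[prb]{revtex4}
\usepackage{amsmath}
\newcommand{\D}{\mathcal{D}}

\begin{document}

\title{A sharp bound on the Doppler part of the cosmological redshift from the perspective of arbitrary observers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine exactly how much of the cosmological redshift can be converted into Doppler shifts by a choice of reference observers. For light leaving a ball of sources, every continuous family of observers finds on some ray a residual redshift factor at least as large as a ratio of two angular diameter distances, and this bound is optimal. Over the whole of a flat or closed universe, no family does better than the comoving one. We also prove that an expanding universe of non-negative energy density admits an exact Doppler description only if it is empty. This holds however small the region of sources and however short the light travel time.
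\end{abstract}

\maketitle

\section{Introduction\label{sec:intro}}

A first course in cosmology usually offers two explanations of the redshift of galaxies. One is the Doppler effect of their recession. The other is the growth of the scale factor $a$ between emission and observation,
\begin{equation}
1+z=\frac{a_{\rm o}}{a_{\rm e}}\,.
\label{eq:z}
\end{equation}
For a single ray the two are easily reconciled. Parallel transport of the source's four-velocity along the ray gives a relative velocity whose Doppler shift is exactly $z$ \cite{synge,narlikar}, and Bunn and Hogg \cite{bunnhogg} have advocated this reading. Other prescriptions divide the redshift into a Doppler part and a gravitational part \cite{bondi,gron,chodorowski,kaiser}. The division depends on the observers to whom the velocities are referred \cite{maclaurin}, and redshift formulae for non-comoving observers continue to be developed \cite{depedro,pasten,heinesen}.

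Braeck and Elgar\o y \cite{be}, following Faraoni \cite{faraoni}, used observers at a fixed proper distance $l<c/H$ from a chosen galaxy. They found that the frequency shift seen by such an observer is a Doppler factor for the speed $Hl$ multiplied by $a_{\rm e}/a_{\rm o}$. They concluded that a Doppler interpretation requires the source and the observer to coincide. This conclusion rests on a particular choice of observers, and a proponent of the kinematic view may simply make another.

Some restrictions on that choice are known. An observer field has a redshift potential precisely when it is parallel to a conformal Killing field \cite{hasse}, so observers who fill a region of spacetime and see no mutual frequency shift must follow a Killing field of constant norm. This does not say how small the shifts can be made. Chernov and Nemirovski \cite{chernov} bound the redshift in terms of the volumes of two Cauchy surfaces, for observers who are normal to those surfaces. To our knowledge, the optimum over all observers has not been determined.

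In this paper we determine it. Let light leave a ball of comoving radius $R$ and travel for a conformal time $\Delta<R$, and let $\zeta$ be the redshift that remains when the local Doppler shifts relative to the reference observers are taken out. We will show that
\begin{equation}
\inf_{\rm observers}\ \max_{\rm rays}\,(1+\zeta)
=\frac{a_{\rm o}\,S(R-\Delta)}{a_{\rm e}\,S(R)}\,,
\label{eq:main}
\end{equation}
where $S(r)=\sin r$, $r$ or $\sinh r$ in a closed, flat or open universe, and $R\le\pi/2$ in the closed case. The observers may have any continuous velocity fields, with no symmetry and no bound on their Lorentz factors. We then find the optimum for the whole of space. Finally, we prove the conclusion of Ref.~\onlinecite{be} for all families of observers, at every non-zero distance (below a quarter of the circumference if space is closed).

\section{The frequency shift of light measured by arbitrary observers\label{sec:setup}}

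We set $c=1$ and write the Friedmann-Lema\^itre-Robertson-Walker line element as
\begin{equation}
ds^2=a^2(\eta)\left[-d\eta^2+dr^2+S^2(r)\left(d\theta^2+\sin^2\theta\,d\phi^2\right)\right].
\label{eq:metric}
\end{equation}
The spatial part of the bracket is the metric $g_{ij}$ of the simply connected space $\Sigma$ of curvature $k=+1$, $0$ or $-1$. Spatial distances, scalar products and covariant derivatives refer to $g_{ij}$. We put $C(r)=dS/dr$, so that $C^2+kS^2=1$. A dot denotes a derivative with respect to cosmic time $t$, where $dt=a\,d\eta$, and $H=\dot a/a$.

Light rays project to geodesics of $\Sigma$ with arc length $\eta$. We fix two epochs $\eta_{\rm e}$ and $\eta_{\rm o}=\eta_{\rm e}+\Delta$, with $\Delta>0$. A ray leaves a point $x$ in the unit direction $n_{\rm e}$, and arrives at a point $y$ in the unit direction $n_{\rm o}$. For $k=+1$ we assume $\Delta<\pi/2$ unless otherwise stated.

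A \emph{family of observers} consists of two continuous vector fields, $w_{\rm e}$ on the set of sources and $w_{\rm o}$ on the set reached by their light. These specify the four-velocities
\begin{equation}
\mathbf{u}=a^{-1}\left(\gamma\,\partial_\eta+w\right),\qquad \gamma=\sqrt{1+|w|^2}\,,
\end{equation}
at the two epochs. The ordinary velocity relative to the Hubble flow is $v=w/\gamma$. We require no relation between $w_{\rm e}$ and $w_{\rm o}$, so every continuous congruence of world lines is included, whether or not it accelerates, shears or rotates.

A comoving observer assigns to a photon a frequency proportional to $1/a$. The reference observer at the same event measures this frequency multiplied by
\begin{equation}
D=\gamma-w\cdot n>0\,.
\label{eq:D}
\end{equation}
The redshift $\zeta$ between the reference observers at the two ends of a ray is therefore given by
\begin{equation}
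1+z=\D\,(1+\zeta)\,,\qquad \D=\frac{D_{\rm o}}{D_{\rm e}}\,.
\label{eq:split}
\end{equation}
The factor $\D$ is the product of two special-relativistic Doppler shifts. Each is caused by the motion of a galaxy past a reference observer at the same event, so both velocities are physical in the sense of Ref.~\onlinecite{be}. The factor $1+\zeta$ is what these motions leave unexplained.

The formula of Ref.~\onlinecite{be} is a special case. Take $w_{\rm e}=0$, let the receiver move towards the origin with speed $Hl$, and let the ray be radially ingoing. Then
\begin{equation}
\frac{1}{1+\zeta}=\sqrt{\frac{1-Hl}{1+Hl}}\;\frac{a_{\rm e}}{a_{\rm o}}\,.
\end{equation}

On one ray $\D$ can be given any positive value. A family of observers, however, must serve for many rays at once. Let the sources fill the closed ball $r\le R$, with $R\le\pi/2$ if $k=+1$, and let them emit in all directions. We define the \emph{irreducible redshift factor}
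\begin{equation}
Z(R)=\inf_{w_{\rm e},\,w_{\rm o}}\ \max_{\rm rays}\,(1+\zeta)\,.
\label{eq:Zdef}
\end{equation}
The maximum exists because the set of rays is compact. By Eq.~(\ref{eq:split}), finding $Z$ amounts to making the smallest value of $\D$ as large as possible.

\section{The part of the redshift that no observers can remove\label{sec:lower}}

In this section we assume $R>\Delta$ and bound the smallest value of $\D$ from above. We do so by finding two rays which are mirror images of each other and which cannot both have a large Doppler factor.

Choose an axis through the origin. Let $J$ be the Killing field of rotations about it, with $|J|=S(d)$ at distance $d$ from the axis, and put $\tau=J/|J|$. Away from the axis, $\Sigma$ is swept out by rotating a convex, totally geodesic half-plane, which is an open hemisphere if $k=+1$. We need only the sources on the equator $\mathcal{C}$ of the sphere $r=R$, where $d=R$. Their light stays at $d\ge R-\Delta>0$. Since $d\le\pi/2$ for $k=+1$, it follows in all three geometries that
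\begin{equation}
|J(y)|\ge S(R-\Delta)\,.
\label{eq:Jbound}
\end{equation}

At a point off the axis, decompose the direction of a ray and the observer's vector $w$ as
\begin{equation}
n=\sigma\,\tau+n_\perp\,,\qquad w=\sinh\psi\;\tau+w_\perp\,.
\end{equation}
Then $\gamma^2=\cosh^2\psi+|w_\perp|^2$ and $\sigma^2+|n_\perp|^2=1$. The Cauchy-Schwarz inequality gives $\gamma\ge|\sigma|\cosh\psi+w_\perp\cdot n_\perp$, and hence
\begin{equation}
D\ge|\sigma|\,e^{\mp\psi}\qquad\text{for }\pm\sigma>0\,.
\label{eq:CS}
\end{equation}
Equality holds when $n_\perp=v_\perp$, where $v_\perp=w_\perp/\gamma$, because in that case $|\sigma|=\cosh\psi/\gamma$. Moreover, $J\cdot n$ is conserved along a geodesic, so that a ray from $\mathcal{C}$ obeys
\begin{equation}
\sigma_{\rm o}\,|J(y)|=\sigma_{\rm e}\,S(R)\,.
\label{eq:L}
\end{equation}

Now let $x$ be a point of $\mathcal{C}$ at which $\psi_{\rm e}$ takes its smallest value on $\mathcal{C}$. We claim that some ray from $x$ with $\sigma_{\rm e}>0$ arrives with
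\begin{equation}
n_{{\rm o}\perp}=v_{{\rm o}\perp}(y)\,.
\label{eq:match}
\end{equation}
To see this, let $\Pi$ be the half-plane through $x$. Label the rays with $\sigma_{\rm e}\ge0$ by $m=n_{{\rm e}\perp}$, which ranges over the closed unit disc in the tangent plane of $\Pi$ at $x$. For each such ray, form the vector $n_{{\rm o}\perp}-v_{{\rm o}\perp}$ at its end point. Rotate it about the axis into $\Pi$, and parallel-transport it to $x$ along the unique geodesic in $\Pi$. The result $f(m)$ depends continuously on $m$.

If $|m|=1$, the ray lies in $\Pi$ and is itself the geodesic used for the transport. In that case $f(m)=m-\tilde v$, where $|\tilde v|=|v_{{\rm o}\perp}|<1$, and so $f(m)\cdot m>0$. By Brouwer's fixed point theorem, a continuous vector field on a disc which points outwards along the boundary vanishes at an interior point. This proves the claim.

Next reflect this ray in the plane containing the axis and $y$. The reflected ray, whose quantities we mark with a tilde, starts at a point $\tilde x$ of $\mathcal{C}$ and also ends at $y$. It has $\tilde\sigma_{\rm e}=-\sigma_{\rm e}$, $\tilde\sigma_{\rm o}=-\sigma_{\rm o}$ and $\tilde n_{{\rm o}\perp}=n_{{\rm o}\perp}$. The observers are not reflected. By Eq.~(\ref{eq:match}), both rays give equality in (\ref{eq:CS}) at $y$, with opposite signs in the exponent. At the sources we use (\ref{eq:CS}) as an inequality. This yields
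\begin{equation}
D_{\rm o}\tilde D_{\rm o}=\sigma_{\rm o}^2\,,\qquad
D_{\rm e}\tilde D_{\rm e}\ge\sigma_{\rm e}^2\,e^{\psi_{\rm e}(\tilde x)-\psi_{\rm e}(x)}\ge\sigma_{\rm e}^2\,,
\end{equation}
where the last step follows from the choice of $x$. Dividing, and using Eqs.~(\ref{eq:L}) and (\ref{eq:Jbound}), we obtain
\begin{equation}
\D\tilde\D\le\frac{S^2(R)}{|J(y)|^2}\le\frac{S^2(R)}{S^2(R-\Delta)}\,.
\end{equation}
Thus, for every family of observers, at least one ray satisfies
\begin{equation}
\D\le\frac{S(R)}{S(R-\Delta)}\,.
\label{eq:lower}
\end{equation}

\section{The observers who approach the bound\label{sec:upper}}

We now show that the constant in (\ref{eq:lower}) cannot be reduced. Choose $b_{\rm e}>R$, with $b_{\rm e}<\pi$ if $k=+1$, and consider the interior $r<b(\eta)$ of the ingoing light cone $b(\eta)=b_{\rm e}-(\eta-\eta_{\rm e})$. Define
\begin{equation}
V(r)=\int_0^rS(r_1)\,dr_1\,,\qquad N=V(b)-V(r)>0\,.
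\end{equation}
Inside the cone we take the smooth, radially infalling observers
\begin{equation}
w=-\frac{S(b)}{N}\,\nabla V(r)\,,\qquad \gamma=\frac{S^2(b)-C(b)N}{N}\,.
\label{eq:family}
\end{equation}
The relation $\gamma^2-|w|^2=1$ follows from the identity $S^2(r)=S^2(b)-2C(b)N-kN^2$. The sign of $\gamma$ is positive near the cone, and hence throughout its interior. In a flat universe these observers follow a special conformal Killing field, and galaxies pass them with the speed $2br/(b^2+r^2)$.

Let a prime denote $d/d\eta$ along a ray. Since $\nabla_i\nabla_jV=(1-kV)g_{ij}$, the function $V(r)$ obeys $V''=1-kV$ along every ray. The function $V(b)$ obeys the same equation, and so $N''=-kN$. Inserting Eq.~(\ref{eq:family}) in Eq.~(\ref{eq:D}) and using $n\cdot\nabla V(r)=-S(b)-N'$, we find
\begin{equation}
D=\frac{E}{N}\,,\qquad E=-C(b)N-S(b)N'=-S^2(b)\left(\frac{N}{S(b)}\right)'.
\end{equation}
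Differentiation gives $E'=-S(b)(N''+kN)=0$. The constant $E$ is positive because $D$ is, and therefore $N/S(b)$ decreases along the ray. A ray which ends inside the cone lies entirely inside it, and for every such ray
\begin{equation}
\D=\frac{N_{\rm e}}{N_{\rm o}}>K\,,\qquad K=\frac{S(b_{\rm e})}{S(b_{\rm e}-\Delta)}\,.
\label{eq:inside}
\end{equation}

Some light from the ball leaves the cone, so the receivers must be continued beyond it. Fix $r_1$ with $R-\Delta<r_1<b_{\rm e}-\Delta$. A ray from the ball which ends at $r\ge r_1$ cannot arrive pointing radially inwards, since it would then have started outside the ball. (For $k=+1$ this uses $\Delta<R\le\pi/2$, which also keeps the rays away from $r=\pi$.) By compactness there is a $\delta>0$ such that all these rays arrive at an angle $\alpha$ to the inward direction with $\cos\alpha\le1-\delta$.

Keep $w_{\rm e}$ as in Eq.~(\ref{eq:family}). Let $w_{\rm o}$ point radially inwards, with magnitude $\min(|w|,M)$ inside the cone and $M$ on and outside it. This field is continuous, because $|w|$ diverges at the cone. For large $M$ it differs from Eq.~(\ref{eq:family}) only at $r\ge r_1$, and where it differs
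\begin{equation}
D_{\rm o}=\sqrt{1+M^2}-M\cos\alpha\ge M\delta\,.
\end{equation}
Since $D_{\rm e}$ is bounded on the ball, we can choose $M$ so large that $\D>K$ on these rays as well. Letting $b_{\rm e}$ decrease to $R$, and comparing with (\ref{eq:lower}), we arrive at the result announced in Eq.~(\ref{eq:main}):
\begin{equation}
Z(R)=\frac{a_{\rm o}\,S(R-\Delta)}{a_{\rm e}\,S(R)}\,,\qquad R>\Delta\,.
\label{eq:Z}
\end{equation}
The function $Z$ is non-decreasing in $R$ by its definition, so $Z(R)=0$ for $R\le\Delta$.

Equation (\ref{eq:Z}) has a simple observational meaning. Suppose that the surface of the ball lies on our past light cone. Then $aS$ is the angular diameter distance $d_{\rm A}$ at which we see each epoch, and
\begin{equation}
Z=\frac{d_{\rm A}(\eta_{\rm o})}{d_{\rm A}(\eta_{\rm e})}\,.
\end{equation}
The redshift is therefore unavoidable exactly when the earlier epoch has the smaller angular diameter distance. As an example, comoving distance in the Einstein-de Sitter model is proportional to $1-(1+z)^{-1/2}$. Between the epochs which we see at $1+z=1089$ and at $1+z=9/4$, the universe expands by a factor $484$. The largest Doppler factor that can be secured on all rays from the ball is $32/11$, which leaves $Z\approx166$.

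Two limits deserve attention. The first is that of sources throughout space, for which we write $Z_\Sigma$ and replace the maximum in Eq.~(\ref{eq:Zdef}) by a supremum. Letting $R\to\infty$ in (\ref{eq:lower}) gives $\inf\D\le1$ for $k=0$ and $\inf\D\le e^\Delta$ for $k=-1$. No growth condition on the velocities is needed.

For $k=+1$ there is a direct argument, valid for every $\Delta>0$. Let $\chi_{\rm e}$ and $\chi_{\rm o}$ be the largest rapidities of the observers at the two epochs, so that $e^{-\chi}\le D\le e^{\chi}$ at each. If $\chi_{\rm o}\ge\chi_{\rm e}$, a ray which arrives along the velocity of the fastest receiver has $D_{\rm o}=e^{-\chi_{\rm o}}\le D_{\rm e}$. Otherwise, a ray which leaves opposite to the velocity of the fastest emitter has $D_{\rm e}=e^{\chi_{\rm e}}>D_{\rm o}$. In either case $\inf\D\le1$.

All three bounds are attained. Comoving observers have $\D=1$. For $k=-1$ take $w=-\nabla\cosh r$, which in the Milne model describes a single inertial frame. Then $D=\cosh r+(\cosh r)'$ and $(\cosh r)''=\cosh r$, so that $D'=D$ and $\D=e^\Delta$ on every ray. Hence
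\begin{equation}
Z_\Sigma=\begin{cases}
a_{\rm o}/a_{\rm e}\,,& k=0\text{ or }+1\,,\\[2pt]
e^{-\Delta}\,a_{\rm o}/a_{\rm e}\,,& k=-1\,.
\end{cases}
\label{eq:global}
\end{equation}
In a flat or closed universe the whole of the cosmological redshift is thus irreducible. In an expanding open universe, $\ln Z_\Sigma=\int H(1-\sqrt{\Omega_k})\,dt$ with $\Omega_k=1/\dot a^2$, and only the share $\sqrt{\Omega_k}$ of the expansion rate can be removed.

The second limit is that of short travel times, in which
\begin{equation}
\ln Z=\left[\dot a-\frac{C(R)}{S(R)}\right]\Delta+O(\Delta^2)\,.
\end{equation}
For $\dot a>0$ the bracket is positive exactly when $H^2+k/a^2>1/[aS(R)]^2$, that is, when the ball extends beyond the apparent horizon. For $k=0$ this reads $Hl>1$, with $l=aR$. The distance at which the static observers of Ref.~\onlinecite{be} cease to exist is therefore also the distance beyond which every family of observers sees a mutual redshift.

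This last obstruction survives in an inhomogeneous universe. Spheres beyond the apparent horizon are past trapped, meaning that both future null expansions are positive \cite{ellis}. Let $\mathbf{u}$ be a smooth unit timelike future-directed field near a closed past-trapped surface in any spacetime, and let $\Theta_{\mu\nu}=\nabla_{(\mu}u_{\nu)}$, now with the spacetime connection. Along a ray with affine tangent $\boldsymbol{\ell}$, the measured frequency changes at the rate $-\Theta(\boldsymbol{\ell},\boldsymbol{\ell})$. Suppose that this is non-negative for all null vectors at all points of the surface. Since $\Theta(\mathbf{u},\mathbf{u})=0$, the choices $\boldsymbol{\ell}=\mathbf{u}\pm\mathbf{n}$ give
\begin{equation}
\Theta(\mathbf{n},\mathbf{n})\le-2\,|\Theta(\mathbf{u},\mathbf{n})|
\end{equation}
for every unit vector $\mathbf{n}$ orthogonal to $\mathbf{u}$. Each spacelike vector has the form $\mathbf{e}=\mu\mathbf{u}+\nu\mathbf{n}$ with $|\mu|<|\nu|$, and so $\Theta(\mathbf{e},\mathbf{e})\le0$. We now use the integral identity employed by Mars and Senovilla \cite{mars}: the integral of the tangential trace of $\Theta$ is the first variation of the area along $\mathbf{u}$. This variation is positive for a past-trapped surface, which is a contradiction. Hence some ray is being redshifted as it crosses the surface.

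\section{The absence of an exact Doppler description at small distances\label{sec:rigid}}

When $Z<1$, the observers can turn every redshift into a blueshift. One might then hope that a more careful choice gives $\zeta=0$ on all rays. We show in this section that it does not, unless the universe is empty.

Suppose that $\D$ has one and the same value $K$ on all rays leaving a non-empty open set $U$. The Hasse-Perlick theorem \cite{hasse} is not available, because the observers are given only at two epochs. We will instead prove that they extend to all of $\Sigma$ with the same value of $K$, so that Eq.~(\ref{eq:global}) applies.

We shall use twice the familiar fact that a function $F$ on the unit two-sphere is affine, $F(n)=F_0+F_1\cdot n$, if and only if its Hessian is proportional to the metric. Indeed, if the Hessian is $\lambda$ times the metric, the Ricci identity makes $\lambda+F$ constant. After this constant is subtracted, $F$ solves the harmonic oscillator equation on each great circle and is linear.

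Write $(\gamma,w)$ for $(\gamma_{\rm e},w_{\rm e})$, and assume at first that these fields are smooth. The sources seen from a point $y$ lie on the sphere of radius $\Delta$ about $y$. On the part of this sphere that lies in $U$,
\begin{equation}
\gamma-w\cdot n=\left[\gamma_{\rm o}(y)-w_{\rm o}(y)\cdot n_{\rm o}\right]/K
\label{eq:affine}
\end{equation}
is an affine function of $n_{\rm o}$. Here $n=n_{\rm e}$ is the inward normal of the sphere. Along a geodesic of the sphere with unit tangent $e$, we have $\nabla_en=-he$ and $\nabla_ee=hn$, where $h=C(\Delta)/S(\Delta)\ne0$. The second derivative of $\gamma-w\cdot n$ along this geodesic is therefore
\begin{equation}
e^ie^j\left(\nabla_i\nabla_j\gamma+2h\nabla_iw_j-n^l\nabla_i\nabla_jw_l\right)
+h\,n^i\nabla_i\gamma-h\,n^in^j\nabla_iw_j+h^2\,w\cdot n\,.
\label{eq:hess}
\end{equation}
It must be independent of the unit vector $e$ orthogonal to $n$. This holds at each point of $U$ for every $n$, and in particular for $-n$. Adding and subtracting the two conditions, we find that each of
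\begin{equation}
e^ie^j\left(\nabla_i\nabla_j\gamma+2h\nabla_iw_j\right)
\qquad\text{and}\qquad
e^ie^jn^l\,\nabla_i\nabla_jw_l
\label{eq:two}
\end{equation}
is independent of $e$. These conditions are linear in $(\gamma,w)$. We solve them on a small ball $B$ whose closure lies in $U$, leaving aside the constraint $\gamma^2-|w|^2=1$ for the moment.

The first condition says that
\begin{equation}
\xi=\nabla\gamma+2hw
\label{eq:xi}
\end{equation}
is a conformal Killing field. By Liouville's theorem, the conformal Killing fields on $B$ form a ten-dimensional space, and each extends analytically to $\Sigma$. In constant curvature, the standard expression for $\nabla_i\nabla_j\xi_l$ is a sum of terms which each contain a factor $g_{ij}$, $g_{il}$ or $g_{jl}$. Its contraction with $e^ie^jn^l$ is thus independent of $e$.

The second condition in (\ref{eq:two}) now shows that $T(e,e,n)$ is independent of $e$, where
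\begin{equation}
T_{ijl}=\nabla_i\nabla_j\nabla_l\gamma+k\,g_{jl}\nabla_i\gamma
\end{equation}
is totally symmetric by the Ricci identity. The function $T(n,n,n)$ on the unit sphere has the second derivative $6T(e,e,n)-3T(n,n,n)$ in the direction $e$. It is therefore affine and, being odd, linear. Consequently
\begin{equation}
T_{ijl}=g_{ij}q_l+g_{il}q_j+g_{jl}q_i
\label{eq:T}
\end{equation}
for some covector $q$. The trace of this equation shows that $q$ is a gradient.

Differentiate Eq.~(\ref{eq:T}) once more and apply the Ricci identity. The symmetric tensor $Q_{ij}=\nabla_iq_j+k\nabla_i\nabla_j\gamma$ is then found to obey
\begin{equation}
g_{ij}Q_{ml}+g_{il}Q_{mj}-g_{mj}Q_{il}-g_{ml}Q_{ij}=0\,.
\end{equation}
Contraction on $i$ and $j$ shows that $Q$ is proportional to the metric. One further use of the Ricci identity gives the gradient of the proportionality factor:
\begin{equation}
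\nabla_iq_j=\lambda g_{ij}-k\nabla_i\nabla_j\gamma\,,\qquad
\nabla_i\lambda=-k\left(q_i+k\nabla_i\gamma\right).
\label{eq:closed}
\end{equation}
Equations (\ref{eq:T}) and (\ref{eq:closed}) form a closed linear system of ordinary differential equations along any curve for $(\gamma,\nabla\gamma,\nabla\nabla\gamma,q,\lambda)$. The solutions on $B$ therefore form a space of dimension at most $1+3+6+3+1=14$.

Fourteen solutions are easily found. Take the five functions consisting of $1$ and the four standard embedding coordinates of $\Sigma$ if $k=\pm1$, or of $1$, the three Cartesian coordinates and $r^2$ if $k=0$. Their Hessians are proportional to $g_{ij}$, so the product of any two of them satisfies an equation of the form (\ref{eq:T}). The fifteen products obey exactly one linear relation. They thus span all the solutions, and $\gamma$ extends analytically to $\Sigma$. By Eq.~(\ref{eq:xi}) so does $w$, and the pairs $(\gamma,w)$ that solve our conditions form a finite-dimensional space.

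The assumption of smoothness can now be dropped. The property that $\gamma-w\cdot n$ is affine in $n_{\rm o}$ on each sphere is linear and is preserved by isometries. Averaging a continuous pair over isometries near the identity, with a smooth weight, gives smooth pairs with this property which converge to it uniformly on $B$. A finite-dimensional space is closed, so the continuous pair belongs to it too.

By analyticity, the extended fields satisfy the conditions (\ref{eq:two}) and the constraint $\gamma^2-|w|^2=1$ everywhere. Since $\Sigma$ is connected, $\gamma>0$. By Eq.~(\ref{eq:hess}), the function $\gamma-w\cdot n$ has a Hessian proportional to the metric on the whole sphere of radius $\Delta$ about any point $y$. It therefore equals $\Gamma(y)-W(y)\cdot n_{\rm o}$. The coefficients $\Gamma$ and $W$ are its zeroth and first moments over the sphere, up to constant factors, so they are analytic in $y$ and $\Gamma>0$.

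On the open set reached by light from $B$, Eq.~(\ref{eq:affine}) gives $(K\Gamma,KW)=(\gamma_{\rm o},w_{\rm o})$. Hence $K^2(\Gamma^2-|W|^2)=1$ on that set, and by analyticity on all of $\Sigma$. The fields $w$ and $KW$ thus define a family of observers on the whole of space with $\D=K$ on every ray. Equation (\ref{eq:global}) now gives
\begin{equation}
K\le1\quad(k=0,+1)\,,\qquad K\le e^\Delta\quad(k=-1)\,.
\label{eq:K}
\end{equation}

An exact Doppler description, $\zeta=0$, requires $K=a_{\rm o}/a_{\rm e}$. In an expanding flat or closed universe this contradicts (\ref{eq:K}). In an expanding open universe with total energy density $\rho\ge0$, including any cosmological constant, Friedmann's equation gives
\begin{equation}
\ln\frac{a_{\rm o}}{a_{\rm e}}
=\int_{\eta_{\rm e}}^{\eta_{\rm o}}\sqrt{1+\frac{8\pi G}{3}\rho a^2}\;d\eta\ge\Delta\,.
\end{equation}
Equality holds only if $\rho=0$ between the two epochs. That is the Milne model, in which the observers $w=-\nabla\cosh r$ do have $\zeta=0$. We conclude that, in an expanding universe with $\rho\ge0$, the light from an open set of sources admits an exact Doppler description if and only if the universe is empty between emission and observation.

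\section{Summary and conclusion}

We have optimized the division of the cosmological redshift into local Doppler shifts and a remainder over all continuous families of reference observers. For a ball of sources, the least possible value of the largest residual redshift factor is the ratio of angular diameter distances in Eq.~(\ref{eq:Z}). For the whole of space it is given by Eq.~(\ref{eq:global}), and comoving observers are optimal unless the spatial curvature is negative. In an expanding universe of positive energy density the remainder cannot be made to vanish for any open set of sources, however small.

In a closed universe we have treated balls no larger than a hemisphere, as well as the whole space, and only the latter for $\Delta\ge\pi/2$. For a finite ball we have minimized the largest redshift. We have not determined the least possible value of $\max|\ln(1+\zeta)|$, in which blueshifts count as well.

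Our results are compatible with the kinematic reading of an individual ray \cite{synge,narlikar,bunnhogg}, where the reference velocities are fitted to that ray. They show that these velocities cannot be assembled into one frame that serves for all rays, and they measure the failure exactly. The conclusion drawn in Ref.~\onlinecite{be} from static observers is in this sense independent of the choice of observers.

\end{document}
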